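\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Th}{\Theta}
\newcommand{\eps}{\epsilon}
\newcommand{\rtwo}{\mathbf R^2}
\newcommand{\ku}{\mathbf u}
\newcommand{\ca}{\mathcal A}
\newcommand{\ck}{\mathcal K}
\newcommand{\ct}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Relaxation for the forced SQG]{Relaxation for the forced surface quasi-geostrophic equation: sharp rates for all fractional dissipations and failure for large forces}
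\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the forced surface quasi-geostrophic equation in the plane, with dissipation $\La^\al$, $0<\al<2$. We show that a steady state obeying one explicit scale invariant inequality attracts all $L^1\cap L^\infty$ perturbations at the sharp rate in every $L^p$, $1\le p<\infty$, and that the perturbation is asymptotic to a multiple of the fractional heat kernel. Slightly more integrability of the steady state gives $p=\infty$ as well. Such results were known for $1<\al<2$ and bounded ranges of $p>1$, under stronger hypotheses.

We also show that some restriction on the size is necessary: for every $0<\al<2$, there is a smooth integrable force with two distinct smooth integrable steady states.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the large time behavior of the forced surface quasi-geostrophic equation
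\begin{equation}\label{sqg}
\theta_t+\ku_\theta\cdot\nabla\theta+\La^\al\theta=f,\quad x\in\rtwo,\ t>0,\qquad \theta(0,x)=\theta_0(x).
\end{equation}
Here $0<\al<2$, $\La=\sqrt{-\Delta}$, $R=\nabla\La^{-1}$, and $\ku_z=R^\perp z=(-R_2z,R_1z)$ for any scalar $z$. The force does not depend on time. A steady state is a solution of
\begin{equation}\label{steady}
\La^\al\Th+\ku_\Th\cdot\nabla\Th=f.
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\rtwo)$, and we set
$$
\widehat{G_t}(\xi)=e^{-t|\xi|^\al},\qquad \ga_p=\frac2\al\Big(1-\frac1p\Big),\qquad\text{so that}\quad \|G_t\|_p=t^{-\ga_p}\|G_1\|_p.
$$

\subsection{Steady states and their stability: earlier results}
Dai \cite{Dai} constructed steady states for a class of small forces when $1\le\al<2$. She proved that they attract finite energy viscosity solutions in $L^2$, without a rate. See also Pilarczyk \cite{Pi} for the stability of small mild solutions under large $L^2$ perturbations.

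The closest work to ours is that of Hadadifard and Stefanov \cite{HS}, who treat $1<\al<2$. Their main result, \cite[Theorem 2]{HS}, is the bound $\|\theta(t)-\Th\|_p\le C(1+t)^{-\ga_p}$ for $1<p\le2$ and $\theta_0-\Th\in L^1\cap L^\infty$. It requires $\|\nabla\Th\|_{2/\al}$ to be small, together with a condition on $f$ which gives $\nabla\Th\in L^{4/(2+\al)}$. They reach larger finite $p$ with a smallness threshold that tends to zero as $p\to\infty$. Under further assumptions in weighted spaces, they identify the leading term for $1<p\le2$. Fujii \cite{Fu} has since constructed small steady states for $0<\al\le1$. We know of no sharp relaxation rates to nonzero steady states in that range.

For large forces, linear instability implies nonlinear instability in the settings of \cite{FPV,BD}. Convex integration gives non-unique steady states of low regularity on the torus, \cite{CKL,DP}. Castro, Faraco, Mengual and Solera \cite{CFMS} found unstable vortices for the inviscid equation. These were used in \cite{MS} to prove non-uniqueness for the dissipative Cauchy problem, with a time dependent force which is singular at $t=0$.

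\subsection{Motivation and main results}
We are guided by the following question, which is Problem 2 of \cite{HS}.
\begin{Problem}\label{Q}
Does a well localized steady state attract all solutions of \eqref{sqg}? If it does, what are the exact rates?
\end{Problem}

Call $\Th$ \emph{admissible} if $\nabla\Th\in L^{2/\al}$ and $\Th\in L^q$ for some $1<q<\infty$. Neither norm has to be small. We measure the size of $\Th$ by the scale invariant number
\begin{equation}\label{kappa}
\ka(\Th)=\sup\Big\{\int_{\rtwo} z\,\ku_\Th\cdot Rz\,dx:\ z \text{ real and Schwartz},\ \|z\|_{\dot H^{(\al-1)/2}}=1\Big\}.
\end{equation}

\begin{proposition}\label{p:kappa}(Bounds for $\ka$)
For admissible $\Th$ we have $\ka(\Th)\le C_\al\|\Th\|_{X}\le C'_\al\|\nabla\Th\|_{2/\al}$, where $X=L^{\frac2{\al-1},\infty}$ if $1<\al<2$, $X=BMO$ if $\al=1$, and $X=\dot C^{1-\al}$ if $0<\al<1$.
\end{proposition}

The deviation $v=\theta-\Th$ solves the case $\nu=0$ of
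\begin{equation}\label{v}
v_t+\La^\al v-\nu\Delta v+(\ku_\Th+\ku_v)\cdot\nabla v+\ku_v\cdot\nabla\Th=0,\qquad v(0)=v_0:=\theta_0-\Th.
\end{equation}
We shall see that \eqref{v} has a global solution $v^\nu$ for $0<\nu\le1$. We say that $\theta=\Th+v$ is a \emph{viscosity solution} if, along some sequence $\nu\to0$, $v^\nu(t)\rightharpoonup v(t)$ in $L^2$ for every $t\ge0$.

\begin{theorem}\label{t:1}(Sharp relaxation in $L^p$ spaces)
Let $0<\al<2$ and let $\Th$ be an admissible steady state with $\ka(\Th)<1$. Let $v_0\in L^1\cap L^\infty$ and $M=\int v_0\,dx$. Then viscosity solutions exist. Each of them solves \eqref{sqg} in the sense of distributions and satisfies, for every $1\le p<\infty$,
\begin{gather}
\|\theta(t)-\Th\|_p\le C(1+t)^{-\ga_p},\label{rate}\\
\lim_{t\to\infty}t^{\ga_p}\|\theta(t)-\Th-MG_t\|_p=0.\label{profile}
\end{gather}
Here $C$ depends only on $\al,p,\Th$ and a bound for $\|v_0\|_{L^1\cap L^\infty}$. If $\al>1$, the solution is unique among distributional solutions with $v\in L^\infty_{loc}([0,\infty);L^p)$ for all $2\le p<\infty$.
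\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item By \eqref{profile}, the rate \eqref{rate} is attained whenever $M\ne0$.
\item In comparison with \cite{HS}, the threshold does not depend on $p$, the cases $p=1$ and $\al\le1$ are included, and neither $\nabla\Th\in L^{4/(2+\al)}$ nor weighted assumptions are needed.
\item The smallness condition is also strictly weaker. Take $0\neq\varphi\in C_0^\infty$ and $\max(0,1-\al)<\beta<1$. For $\Th=N^{-\beta}\varphi(x)\cos(Nx_1)$ and $N\to\infty$, we have $\|\Th\|_X\to0$ and $\|\nabla\Th\|_{2/\al}\to\infty$.
\item The hypotheses hold for small forces. For $1<\al<2$, it suffices that $f\in\dot W^{1-\al,2/\al}$ be small in $\dot W^{-\al,2/(\al-1)}$, by \cite[Theorem 1]{HS}. For $0<\al\le1$, it suffices that $f\in\dot H^{-\al/2}$ be small in $\dot H^{2-2\al}$. Indeed, \cite[Theorem 1.1]{Fu} and its proof give $\Th\in\dot H^{\al/2}$ with $\|\Th\|_{\dot H^{2-\al}}\le C\|f\|_{\dot H^{2-2\al}}$, and $\dot H^{1-\al}\subset L^{2/\al}$.
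\end{itemize}

\begin{theorem}\label{t:2}(The remainder and the endpoint $p=\infty$)
In the setting of Theorem \ref{t:1}, assume also that $\nabla\Th\in L^a$ for some $1<a<2/\al$.
\begin{enumerate}
\item There is $\si>0$, equal to $\frac2{\al a}-1$ if $\al>1$, such that
$$
\|\theta(t)-\Th-G_t*v_0\|_p\le Ct^{-\ga_p-\si},\qquad t\ge2,\quad 1\le p<\frac2{2-\al}.
$$
\item If moreover $\nabla\Th\in L^{a_1}$ for some $2/\al<a_1<\infty$, then \eqref{rate} and \eqref{profile} hold for $p=\infty$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} In \cite[Theorem 3]{HS}, $1<\al<2$ and $v_0,\nabla\Th\in L^2((1+|x|^2)^mdx)$ with $1<m<3-\al$. Then $\nabla\Th\in L^1\cap L^2$, so both parts of Theorem \ref{t:2} apply. For $0<s<m-1$, we have $\|G_t*v_0-MG_t\|_p\le Ct^{-\ga_p-s/\al}\||x|^sv_0\|_1$. Hence the quantity in \eqref{profile} is $O(t^{-s/\al})$ for $1\le p\le2$. This range of $s$ is optimal up to its endpoint, and the exponent $(m+1-\al)/\al$ displayed in the arXiv version of that theorem should be corrected accordingly. Indeed, let $\Th=f=0$ and $\hat v_0=e^{-|\xi|^s}$, with $m-1<s<1$. This datum lies in the weighted space and evolves linearly, because it is radial. For $p=2$, the quantity in \eqref{profile} is then comparable to $t^{-s/\al}$.

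\medskip
Without a restriction on the size, the answer to Problem \ref{Q} is negative. Let $H^\infty=\bigcap_sH^s$.

\begin{theorem}\label{t:3}(Failure of relaxation)
For every $0<\al<2$, there is a force $f\in L^1\cap H^\infty$ with zero mean, for which \eqref{steady} has two distinct solutions in $L^1\cap H^\infty$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item By the Gagliardo--Nirenberg inequality, both steady states have gradients in every $L^a$, $a>1$. So they satisfy all hypotheses of Theorems \ref{t:1} and \ref{t:2} except $\ka<1$, and each is an $L^1\cap L^\infty$ perturbation of the other.
\item We do not claim that the constant $1$ in $\ka<1$ is optimal, or that the extra assumptions for $p=\infty$ are necessary. We do not treat $\al=2$, or uniqueness of viscosity solutions for $\al\le1$.
\end{itemize}

The paper is organized as follows. Section \ref{s:2} contains two tools. One is an $L^1$ substitute for Schonbek's Fourier splitting \cite{Sc}. The other is a Wiener type lemma, a variant of Jaffard's theorem \cite{Ja}, which we prove by Sj\"ostrand's commutator method \cite{Sj}. In Section \ref{s:3} we split $\Th$ into a compactly supported part and a small part, and we use $\ka<1$ in an $\dot H^{-1/2}$ energy estimate. That norm is familiar from the uniqueness proofs in \cite{CW,Ma}. In Section \ref{s:4} we deduce all $L^p\to L^q$ bounds from this single estimate. Section \ref{s:5} contains the proofs of Theorems \ref{t:1} and \ref{t:2}, and Section \ref{s:6} that of Theorem \ref{t:3}. Proposition \ref{p:kappa} is proved in the Appendix.

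\section{Preliminaries}\label{s:2}
\subsection{Notation and the kernel $G$}
We put $\jb t=1+t$, $p'=\frac p{p-1}$ and $p^*=\frac{2p}{2-\al}$. Thus $\dot H^{\al/2}\subset L^{2^*}$ and $\ga_{1^*}=1$. The boundedness of $R$ on $L^p$, $1<p<\infty$, is used without comment. Classical properties of $G_t$ are $\nabla G_1\in L^1\cap L^\infty$ and
\begin{equation}\label{G}
0<G_t(x)\le Ct|x|^{-2-\al},\qquad \lim_{t\to\infty}t^{\ga_p}\|G_t*v_0-MG_t\|_p=0\quad (v_0\in L^1,\ 1\le p\le\infty).
\end{equation}
Let $A=\La^\al-\nu\Delta$, $0<\nu\le1$. Since $e^{\nu t\Delta}$ is a contraction,
\begin{equation}\label{free}
\|\nabla^ke^{-tA}z\|_p\le Ct^{-\ga_p-k/\al}\|z\|_1,\qquad k=0,1,\quad 1\le p\le\infty.
\end{equation}

\subsection{Drift-diffusion equations}\label{s:dd}
We shall meet equations of the form
\begin{equation}\label{lin}
z_t+Az+b\cdot\nabla z+\ku_z\cdot\nabla\Phi=F,
\end{equation}
where $\dv b=0$ and $b,\Phi\in L^\infty_{loc}([0,\infty);L^r)$ for some $2<r<\infty$. The lower order terms equal $\dv(bz+\Phi\ku_z)$. For fixed $\nu>0$, they produce the integrable singularity $C_\nu(t-s)^{-\frac12-\frac1r}$ in Duhamel's formula. The usual contraction argument therefore gives existence and uniqueness. For $F=0$ and data in $L^1\cap L^\infty$, the solution lies in $C_tL^p$ for all $1\le p<\infty$, and in $L^2_tH^1$, locally in time. The same argument solves \eqref{v} for as long as $\|v\|_r$ stays bounded.

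This regularity justifies the energy computations below, with $|z|^p$ approximated by smooth convex functions. Differential inequalities are meant in integrated form, and bounds for propagators are extended by density. \emph{No constant below depends on $\nu$.}

\begin{lem}\label{l:basic}
Let $z$ solve \eqref{lin} with $\Phi=0$. There are $c_p,c_0>0$, independent of $b$, such that
\begin{gather}
\frac1p\frac d{dt}\|z\|_p^p+c_p\|z\|_{p^*}^p\le\int|F||z|^{p-1}dx,\qquad 1<p<\infty,\label{Lp}\\
\frac d{dt}\|z\|_1+\frac{c_0}\tau\|z\|_1\le\frac{c_0}\tau\|G_\tau*z\|_1+\|F\|_1,\label{L1}
\end{gather}
where $\tau=\tau(t)$ is any positive continuous function.
\end{lem}
\begin{proof}
Test the equation with $\phi(z)$, where $\phi$ is odd and nondecreasing. The drift drops out and $-\nu\Delta$ has a favorable sign. With $k(x)=C_\al|x|^{-2-\al}$,
$$
\int\phi(z)\La^\al z=\frac12\iint\big(\phi(z(x))-\phi(z(y))\big)\big(z(x)-z(y)\big)k(x-y)\,dx\,dy.
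$$
For $\phi(z)=|z|^{p-2}z$, the Stroock--Varopoulos inequality bounds this from below by $\frac{4(p-1)}{p^2}\||z|^{p/2}\|^2_{\dot H^{\al/2}}$. Sobolev embedding then gives \eqref{Lp}.

Next, the integrand is nonnegative, and $k\ge c_0\tau^{-1}G_\tau$ by \eqref{G}. Hence
$$
\int\phi(z)\La^\al z\ge\frac{c_0}\tau\int\phi(z)(z-G_\tau*z).
$$
Letting $\phi\to\operatorname{sgn}$ with $|\phi|\le1$, we get \eqref{L1}.
\end{proof}

\subsection{A lemma on Volterra equations}
If $\mu>1$ and $0\le\la_1,\la_2\le\mu$, then
\begin{equation}\label{conv}
\int_0^t\jb{t-s}^{-\la_1}\jb s^{-\la_2}ds\le C\jb t^{\mu-\la_1-\la_2}.
\end{equation}
Indeed, for $s<t/2$ the integrand is at most $C\jb t^{\mu-\la_1-\la_2}\jb s^{-\mu}$, and the other half is symmetric. In the next lemma the kernel need not be small.

\begin{lem}\label{l:volt}
Let $Y$ be a Hilbert space, $\mu>1$ and $0\le\la\le\mu$. Let $\ca h(t)=\int_0^t\ca(t,s)h(s)ds$, where $\ca(t,s)$ is a strongly continuous family of operators on $Y$. Assume that
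$$
\|\ca(t,s)\|\le C_1\jb{t-s}^{-\mu},\qquad \|h\|_{L^2(0,T;Y)}\le C_1\|h+\ca h\|_{L^2(0,T;Y)}
$$
for all $T>0$ and $h\in L^2(0,T;Y)$. If $h\in L^2_{loc}([0,\infty);Y)$ and $\|(h+\ca h)(t)\|\le\jb t^{-\la}$, then $\|h(t)\|\le C\jb t^{-\la}$, with $C=C(C_1,\mu)$.
\end{lem}
\begin{proof}
Put $g=h+\ca h$ and extend $h$ by zero to negative times. For $N\ge1$, let
$$
H(t)=\|h\|_{L^2(t-N,t;Y)},\qquad k_N(s)=\jb s^{-\mu}\min(1,s/N),\qquad \omega(t)=(1+t/N)^\la.
$$
Given $T>0$, let $\phi$ be $0$ for $t\le T-2N$, $1$ for $t\ge T-N$, and linear in between. Then $(I+\ca)(\phi h)=\phi g+[\ca,\phi]h$. The commutator vanishes for $t\le T-2N$, and its norm at time $t$ is at most $C_1\int_0^tk_N(s)\|h(t-s)\|ds$. The hypothesis for $\phi h$ and Minkowski's inequality give
$$
H(T)\le C_N\jb T^{-\la}+C_1^2\int_0^Tk_N(s)\big(H(T-s)+H(T-N-s)\big)ds.
$$
Let $m(T)=\sup_{0\le t\le T}\omega(t)H(t)$, which is finite. As $\omega(t+N)\le2^\la\omega(t)$,
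$$
\omega(T)H(T)\le C_N+Cm(T)\int_0^Tk_N(s)\frac{\omega(T)}{\omega(T-s)}ds,
$$
with $C$ independent of $N$. If $T\le N$ or $s\le T/2$, the quotient is at most $2^\la$. If $T=Nx$ with $x>1$, the range $s>T/2$ contributes to the integral at most
$$
CN^{1-\mu}\int_0^xx^{\la-\mu}(1+y)^{-\la}dy\le CN^{1-\mu}\int_0^\infty(1+y)^{-\mu}dy.
$$
So the integral is at most $C(\|k_N\|_{L^1}+N^{1-\mu})$, which tends to zero as $N\to\infty$. For a fixed large $N$ we obtain $m(T)\le2C_N$. In particular, $\int_{j-1}^j\|h\|\le C\jb j^{-\la}$ for $j\geq1$. Insert this in $h=g-\ca h$ and use \eqref{conv}.
\end{proof}

\section{The regularized problem and its energy}\label{s:3}
In Sections \ref{s:3}--\ref{s:5}, the hypotheses of Theorem \ref{t:1} are in force and $\|v_0\|_{L^1\cap L^\infty}\le K$. Constants may depend on $\al$, $\Th$, $K$ and the exponents involved.

\subsection{Splitting of the steady state}
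We fix an exponent $r$ with
\begin{equation}\label{r}
\Th\in L^r,\qquad 2<r<\infty,\qquad \al-1\le\frac2r<\al.
\end{equation}
For $\al>1$, Sobolev embedding allows $r=\frac2{\al-1}$. For $\al\le1$, any large $r$ will do, by the Gagliardo--Nirenberg inequality. For every $\eps>0$, we can write
\begin{equation}\label{split}
\Th=\Th_1+\Th_2,\qquad \Th_1\in C_0^\infty,\qquad \|\Th_2\|_r+\|\nabla\Th_2\|_{2/\al}\le\eps.
\end{equation}
To see this, multiply $\Th$ by a standard cutoff $\chi(x/L)$ and mollify. The term in which the gradient falls on the cutoff has $L^{2/\al}$ norm at most $CL^{\al-1-2/r}\|\Th\|_{L^r(|x|>L)}$, and this tends to zero.

\subsection{Bounds which do not depend on the drift}
Let $U(t,s)$, $S(t,s)$ and $\ct(t,s)$ be the propagators of \eqref{lin} for $\Phi=0$, $\Phi=\Th_2$ and $\Phi=\Th$ respectively.

\begin{lem}\label{l:prop}
Let $2\le P<\infty$ and let $\eps\le\eps(P)$ in \eqref{split}. With constants independent of $b$,
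\begin{align}
\|U(t,s)\|_{L^p\to L^q}&\le C(t-s)^{\ga_p-\ga_q},&&1\le p\le q\le\infty,\label{U}\\
\|S(t,s)\|_{L^p\to L^q}&\le C(t-s)^{\ga_p-\ga_q},&&P'\le p\le q\le P,\label{S}\\
\|\ct(t,s)\|_{L^p\to L^q}&\le Ce^{C(t-s)}(t-s)^{\ga_p-\ga_q},&&1<p\le q<\infty.\label{T0}
\end{align}
\end{lem}
\begin{proof}
We use Nash's argument. As in \cite{HS}, H\"older's inequality gives $\int|\ku_z\cdot\nabla\Th_2||z|^{q-1}\le C_q\eps\|z\|_{q^*}^q$. So for small $\eps$ and $z=S(t,s)z_0$, \eqref{Lp} yields
\begin{equation}\label{nash}
\frac1q\frac d{dt}\|z\|_q^q+c\|z\|_{q^*}^q\le0,\qquad P'\le q\le P.
\end{equation}
All these norms are thus nonincreasing. For $p<q$, interpolate $L^q$ between $L^p$ and $L^{q^*}$. It follows that $y=\|z\|_q/\|z_0\|_p$ obeys $y'\le-cy^{1+1/(\ga_q-\ga_p)}$, which proves \eqref{S}.

For $U$, the same proof covers $1\le p\le q<\infty$, since the $L^1$ norm is nonincreasing by \eqref{L1}. Duality and composition give $q=\infty$. For $\ct$, choose $P$ according to $p,q$. The term $\ku_z\cdot\nabla\Th_1$ adds $C\|z\|_q^q$ to the right side of \eqref{nash}, so the argument applies to $e^{-C(t-s)}z$.
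\end{proof}

By \eqref{T0}, the solution $v=v^\nu$ of \eqref{v} is global. From now on,
$$
b=\ku_\Th+\ku_v,\qquad\text{so that}\quad v(t)=\ct(t,s)v(s).
$$

\subsection{The energy estimate}
For a ball $B$, let $Y_B$ be the space of $L^2$ functions with support in $B$ and zero mean.

\begin{lem}\label{l:energy}
We have
\begin{equation}\label{unif}
\sup_{t\geq0}\|v(t)\|_p\le C\quad(2\le p<\infty),\qquad \int_0^\infty\|v\|^2_{\dot H^{\al/2}}dt\le C.
\end{equation}
Moreover, let $z$ solve \eqref{lin} on $(t_0,T)$ with $\Phi=\Th$, $F\in L^2(t_0,T;Y_B)$ and $z(t_0)=0$. Then, with $C_B$ independent of $t_0$ and $T$,
\begin{equation}\label{resp}
\int_{t_0}^T\|z\|_{2^*}^2dt\le C_B\int_{t_0}^T\|F\|_2^2dt.
\end{equation}
\end{lem}
\begin{proof}
Let $z$ solve \eqref{lin} with $\Phi=\Th$, for the moment with arbitrary data, and test with $\La^{-1}z$. The term $\ku_z\cdot\nabla\Th$ drops out, because $\ku_z\cdot Rz=0$. By \eqref{kappa} and density,
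$$
\frac12\frac d{dt}\|z\|^2_{\dot H^{-1/2}}+(1-\ka)\|z\|^2_{\dot H^{(\al-1)/2}}\le\int z\,\ku_v\cdot Rz+\int F\La^{-1}z.
$$
Next, test with $z$. We have $\dot H^{1/r}\subset L^{2r'}$ and $\frac{\al-1}2\le\frac1r<\frac\al2$. For a fixed small $\eps$, interpolation gives
$$
\Big|\int z\,\ku_z\cdot\nabla\Th\Big|\le C\eps\|z\|^2_{\dot H^{\al/2}}+C\|\nabla\Th_1\|_r\|z\|^2_{\dot H^{1/r}}\le\frac12\|z\|^2_{\dot H^{\al/2}}+C\|z\|^2_{\dot H^{(\al-1)/2}}.
$$
For $F\in Y_B$ we have $|\hat F(\xi)|\le C_B|\xi|\|F\|_2$, whence $\|F\|_{\dot H^{-s}}\le C_B\|F\|_2$ for $s=\frac\al2$ and $s=\frac{1+\al}2$. Put
$$
E=\|z\|^2_{\dot H^{-1/2}}+\delta\|z\|_2^2,\qquad D=\|z\|^2_{\dot H^{(\al-1)/2}}+\|z\|^2_{\dot H^{\al/2}}.
$$
Since $\ka<1$, for small $\delta>0$ these estimates add up to
\begin{equation}\label{E}
E'+cD\le2\int z\,\ku_v\cdot Rz+C_B\|F\|_2^2.
\end{equation}

Take first $z=v$ and $F=0$. The right side vanishes, and $E(0)\le C$ because $L^{4/3}\subset\dot H^{-1/2}$. This bounds $\sup_t\|v\|_2$ and $\int_0^\infty D$. The other bounds in \eqref{unif} follow from \eqref{T0} on intervals of length at most one.

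In general, $2|\int z\,\ku_v\cdot Rz|\le C\|v\|_r\|z\|^2_{\dot H^{1/r}}$. For a suitable $\eta>0$, this is at most $\frac c2D$ outside the set $I=\{t:\|v(t)\|_r>\eta\}$. On $I$, it is at most $\frac c2D+CE$, by \eqref{unif} and interpolation. Hence
$$
E'+\frac c2D\le C\mathbf 1_IE+C_B\|F\|_2^2.
$$
By \eqref{unif}, $\|v\|_r\le C\|v\|_{2^*}^\vartheta$ for some $\vartheta>0$, and $\int_0^\infty\|v\|_{2^*}^2\le C$. So $|I|\le C$, and Gronwall's inequality yields \eqref{resp}.
\end{proof}

\section{Decay estimates for the propagator $\ct$}\label{s:4}
We now remove the exponential factor from \eqref{T0}. The splitting \eqref{split} will depend on $p$ and $q$, but $\Th_1$ is allowed to be large. This is why a single condition on $\Th$ serves all exponents.

\begin{prop}\label{p:T}
For $1<p\le q<\infty$ and $0\le s<t$,
$$
\|\ct(t,s)\|_{L^p\to L^q}\le C(t-s)^{\ga_p-\ga_q}.
$$
\end{prop}
\begin{proof}
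Since $\al<2$, we can choose $P\ge4$ with
$$
P'\le p\le q\le P,\qquad \mu:=\ga_P-\ga_{P'}=\frac2\al\Big(1-\frac2P\Big)>1.
$$
Take $\eps=\eps(P)$ in \eqref{split} and a ball $B\supset\operatorname{supp}\Th_1$. The operator
$$
Vz=\ku_z\cdot\nabla\Th_1=\dv(\Th_1\ku_z)
$$
is bounded from $L^\ell$ to $Y=Y_B$ for every $2\le\ell<\infty$.

By \eqref{T0}, we may assume $t-s\ge2$. The constants in Section \ref{s:3} do not depend on the initial time, so we relabel time and take $s=-1$, $t\geq1$. Let $z(t)=\ct(t,-1)z_*$ with $\|z_*\|_p=1$. Then $\|z(0)\|_{L^p\cap L^P}\le C$. With $h=Vz$, Duhamel's formula reads
\begin{equation}\label{duh}
z(t)=S(t,0)z(0)-\int_0^tS(t,\tau)h(\tau)d\tau.
\end{equation}
Applying $V$, we find
$$
h+\ca h=VS(\cdot,0)z(0),\qquad \ca(t,\tau)=VS(t,\tau)|_Y.
$$

Let us check the hypotheses of Lemma \ref{l:volt}. Use \eqref{S} from $L^2$ to $L^2$ if $t-\tau\le1$, and from $L^{P'}$ to $L^P$ otherwise. This gives $\|\ca(t,\tau)\|\le C\jb{t-\tau}^{-\mu}$. Next, for any $\tilde h\in L^2(0,T;Y)$, put $\tilde z(t)=\int_0^tS(t,\tau)\tilde h(\tau)d\tau$. This function has zero data and solves \eqref{lin} with $\Phi=\Th$ and
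$$
F=\tilde h+V\tilde z=\tilde h+\ca\tilde h.
$$
By \eqref{resp}, $\|V\tilde z\|_{L^2(0,T;Y)}\le C\|F\|_{L^2(0,T;Y)}$. The same bound then holds for $\tilde h=F-V\tilde z$, as required.

By \eqref{S}, $\|VS(t,0)z(0)\|_2\le C\jb t^{\ga_p-\ga_P}$. Lemma \ref{l:volt} now gives $\|h(t)\|_2\le C\jb t^{\ga_p-\ga_P}$. From \eqref{S} and \eqref{T0},
$$
\|\ct(t,t-1)S(t-1,\tau)\|_{L^\ell\to L^q}\le C\jb{t-\tau}^{\ga_\ell-\ga_q},\qquad P'\le\ell\le q,\quad 0\le\tau\le t-1.
$$
Apply $\ct(t,t-1)$ to \eqref{duh} at time $t-1$. By \eqref{conv},
$$
\|z(t)\|_q\le C\jb t^{\ga_p-\ga_q}+C\int_0^t\jb{t-\tau}^{\ga_{P'}-\ga_q}\jb\tau^{\ga_p-\ga_P}d\tau\le C\jb t^{\ga_p-\ga_q}.\qedhere
$$
\end{proof}

\section{Sharp estimates in $L^p$ spaces}\label{s:5}
Let $v^0=e^{-tA}v_0$ and $w=v-v^0$. We have two descriptions of $w$:
\begin{align}
&w_t+Aw+b\cdot\nabla w=F,&&F=-\ku_v\cdot\nabla\Th-b\cdot\nabla v^0,\label{w1}\\
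&w(t)=-\int_0^te^{-(t-s)A}\dv J(s)ds,&&J=bv+\Th\ku_v.\label{w2}
\end{align}
By \eqref{w2}, $\|G_\tau*w(t)\|_1\le C\tau^{-1/\al}\int_0^t\|J\|_1$. Applying \eqref{L1} to \eqref{w1} with $\tau=c_0\al t/2$, we get
\begin{equation}\label{Qeq}
t\frac d{dt}\|w\|_1+\frac2\al\|w\|_1\le Q(t):=Ct^{-1/\al}\int_0^t\|J(s)\|_1ds+t\|F(t)\|_1.
\end{equation}

\subsection{$L^p$, $1\le p<\infty$ bounds}
\begin{lem}\label{l:Lp}
For $1\le p<\infty$, we have $\|v(t)\|_p\le C\jb t^{-\ga_p}$. Also, $t^{\ga_p}\|w(t)\|_p\to0$ as $t\to\infty$, uniformly in $\nu$.
\end{lem}
\begin{proof}
Apply Proposition \ref{p:T} with an initial exponent close to $1$. It gives $\|v(t)\|_p\le C_\eta\jb t^{-\ga_p+\eta}$ for $1<p<\infty$ and $\eta>0$. As $2/\al>1$, we can fix $P<\infty$ and $1<\mu<2/\al$ so that
\begin{equation}\label{rough}
\|v(t)\|_P+\|v(t)\|_2^2\le C\jb t^{-\mu}.
\end{equation}
In addition, $\frac d{dt}\|v\|_1\le C\|\nabla\Th\|_{2/\al}\|v\|_{1^*}\le C$. So $\|v\|_1\le C$ on $[0,1]$.

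Fix $T\ge1$ and let $N=K+\sup_{t\le T}\|v(t)\|_1$. We claim that
\begin{equation}\label{extra}
\|v(t)\|_p\le CN\jb t^{-\ga_p},\qquad t\le T,\quad 1<p<\infty.
\end{equation}
This is a standard extrapolation. If $\ga_\ell=\ga_p/2$, then
$$
\|v(t)\|_p\le Ct^{-\ga_p/2}\|v(t/2)\|_\ell\le Ct^{-\ga_p/2}N^{1/2}\|v(t/2)\|_p^{1/2}.
$$
So the finite number $m=\sup_{t\le T}t^{\ga_p}\|v(t)\|_p$ satisfies $m\le C\sqrt{Nm}$. Together with $\|v\|_p\le CK$, this proves \eqref{extra}.

Now use \eqref{split} with a new, arbitrary $\eps$. The constants in \eqref{rough} and \eqref{extra} do not depend on it. By H\"older's inequality,
\begin{align*}
\|J\|_1&\le C\eps\|v\|_{r'}+C_\eps\|v\|_P+\|v\|_2^2,\\
\|F\|_1&\le C\eps\|v\|_{1^*}+C_\eps\|v\|_P+C\eps\|\nabla v^0\|_{r'}+C_\eps\|\nabla v^0\|_2.
\end{align*}
Recall that $\ga_{1^*}=1$, while $1-\frac1\al\le\ga_{r'}<1$ by \eqref{r}. From \eqref{free}, \eqref{rough} and \eqref{extra},
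$$
Q(t)\le C\eps N+C_\eps t^{-\si_0},\qquad 1\le t\le T,\quad \si_0=\min(1/\al,\mu-1).
$$
Multiply \eqref{Qeq} by $t^{2/\al-1}$ and integrate from $1$. The result is
\begin{equation}\label{wL1}
\|w(t)\|_1\le C\eps N+C_\eps t^{-\si_0},\qquad 1\le t\le T.
\end{equation}
Since $\|v^0\|_1\le K$, we get $N\le C\eps N+C_\eps$. One small value of $\eps$ shows that $N\le C$, uniformly in $T$. By \eqref{extra}, this proves the first assertion.

Returning to \eqref{wL1} with arbitrary $\eps$, we see that $\|w(t)\|_1\to0$ uniformly in $\nu$. For $p>1$, interpolate with $\|w(t)\|_{2p}\le Ct^{-\ga_{2p}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By \eqref{unif} and \eqref{v}, $v^\nu$ is bounded in $L^\infty_tL^2\cap L^2_t\dot H^{\al/2}$, and $\partial_tv^\nu$ is bounded in $L^\infty_tH^{-2}$. By the Arzel\`a--Ascoli and Aubin--Lions theorems, every sequence $\nu\to0$ has a subsequence along which $v^\nu$ converges weakly in $L^2$ at each time, and strongly in $L^2_{loc}$ in space-time. As $\ku_{v^\nu}$ converges weakly, we may pass to the limit in $\dv(v^\nu\ku_{v^\nu})$. So viscosity solutions exist and solve \eqref{sqg}.

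The $L^p$ norms are lower semicontinuous under this convergence, and $e^{-tA}v_0\to G_t*v_0$. Thus Lemma \ref{l:Lp} and \eqref{G} give \eqref{rate} and \eqref{profile}.

Finally, let $\al>1$, so that $\frac1r=\frac{\al-1}2$. Let $d=v-\tilde v$ be the difference of two solutions in the stated class. Then
$$
d_t+\La^\al d+\dv\big((\ku_\Th+\ku_{\tilde v})d+(\Th+v)\ku_d\big)=0,\qquad d(0)=0.
$$
On bounded time intervals the flux is bounded in $L^2$, so $d$ is bounded in $\dot H^{-1}\cap L^2$. Test with $\La^{-1}d$ convolved twice with an even mollifier, and remove the mollifier. Since $\ku_d\cdot Rd=0$,
$$
\frac12\|d(t)\|^2_{\dot H^{-1/2}}+\int_0^t\|d\|^2_{\dot H^{1/r}}=\int_0^t\!\!\int d\,(\ku_\Th+\ku_{\tilde v})\cdot Rd<\infty.
$$
We bound the term with $\ku_\Th$ by \eqref{kappa}. The other is at most
$$
C\|\tilde v\|_{2r}\|d\|^2_{\dot H^{1/(2r)}}\le(1-\ka)\|d\|^2_{\dot H^{1/r}}+C\|d\|^2_{\dot H^{-1/2}}.
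$$
Gronwall's inequality gives $d=0$.
\end{proof}

\subsection{Estimate of the remainder}
We prove the first part of Theorem \ref{t:2}. As above, it is enough to obtain bounds uniform in $\nu$. There is $r_1\in(2,\infty)$ with $\Th\in L^{r_1}$ and $\al-1<\frac2{r_1}<\al$. Indeed, take $r_1=r$ if $\al\le1$, and $\frac1{r_1}=\frac1a-\frac12$ if $\al>1$. Then $\sup_t\|b\|_{r_1}\le C$. Put
$$
\si=\min\Big(\frac2{\al a},\ \frac1\al+\frac2{\al r_1}\Big)-1\in\Big(0,\frac1\al\Big).
$$
The two entries coincide if $\al>1$. By Lemma \ref{l:Lp} and \eqref{free},
$$
\|J(s)\|_1\le C\|v\|_{r_1'}\le C\jb s^{-\frac2{\al r_1}},\qquad \|F(t)\|_1\le C\|v\|_{a'}+C\|\nabla v^0\|_{r_1'}\le Ct^{-1-\si}
$$
for $s\geq0$, $t\ge1$. So $Q(t)\le Ct^{-\si}$, and \eqref{Qeq} gives $\|w(t)\|_1\le Ct^{-\si}$. By \eqref{w1},
\begin{equation}\label{wU}
w(t)=U(t,t/2)w(t/2)+\int_{t/2}^tU(t,s)F(s)ds.
\end{equation}
If $p<1^*$, then $\ga_p<1$, and \eqref{U} yields $\|w(t)\|_p\le Ct^{-\ga_p-\si}$ for $t\ge2$. \qed

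\subsection{$L^\infty$ bounds}
We prove the second part of Theorem \ref{t:2}. The function $\ku_v\cdot\nabla\Th$ is bounded in $L^\ell$ for $2/\al<\ell<a_1$. By \eqref{U} and Duhamel's formula, $\|v\|_\infty$ is bounded on bounded time intervals. In view of \eqref{G}, it remains to show that $\|w(t)\|_\infty=o(t^{-2/\al})$, uniformly in $\nu$.

Fix $P>\max(a_1,r_1)$ so large that
$$
\frac2{\al P}<\frac\si3,\qquad \frac1a+\frac1P<1,\qquad \frac1{a_1}+\frac1P<\frac\al2.
$$
Write $F=F_0-\ku_w\cdot\nabla\Th$, where $F_0=-b\cdot\nabla v^0-\ku_{v^0}\cdot\nabla\Th$. Then
\begin{equation}\label{wT}
w(t)=\ct(t,t/2)w(t/2)+\int_{t/2}^t\ct(t,s)F_0(s)ds.
\end{equation}
We estimate the three contributions in $L^P$ by Proposition \ref{p:T}.

First, interpolation between $L^1$ and $L^4$ gives $\|w(t/2)\|_2\le Ct^{-\ga_2-\si/3}$. So the first term is $O(t^{-\ga_P-\si/3})=o(t^{-2/\al})$.

Second, $\|b\cdot\nabla v^0\|_{r_1}\le Cs^{-3/\al}$ and $\ga_P-\ga_{r_1}<1$. This source contributes at most
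$$
Ct^{1-\frac3\al-\frac2{\al r_1}+\frac2{\al P}}\le Ct^{-\frac2\al-\si+\frac2{\al P}}=o(t^{-2/\al}).
$$

Third, the symbol of $R^\perp$ is odd and that of $e^{-sA}$ is even. We may therefore subtract $\hat v_0(0)$ in the Fourier integral for $\ku_{v^0}$. After rescaling,
$$
s^{2/\al}|\ku_{v^0}(s,x)|\le C\int e^{-|\xi|^\al}\big|e^{is^{-1/\al}x\cdot\xi}\,\hat v_0(s^{-1/\al}\xi)-\hat v_0(0)\big|d\xi.
$$
The right side is at most $CK$, does not depend on $\nu$, and tends to zero for each $x$ as $s\to\infty$. By dominated convergence, $\|\ku_{v^0}\cdot\nabla\Th\|_{L^a\cap L^{a_1}}=o(s^{-2/\al})$. Since $\ga_P-\ga_{a_1}<1<\ga_P-\ga_a$, the kernel $\min(\tau^{\ga_a-\ga_P},\tau^{\ga_{a_1}-\ga_P})$ is integrable on $(0,\infty)$. So this source also contributes $o(t^{-2/\al})$.

We have shown that $\|w(t)\|_P=o(t^{-2/\al})$. As $P$ is finite, the same holds for $\ku_w$. Hence
$$
\|\ku_w\cdot\nabla\Th\|_{L^\ell\cap L^{\ell_1}}=o(t^{-2/\al}),\qquad \frac1\ell=\frac1a+\frac1P,\quad \frac1{\ell_1}=\frac1{a_1}+\frac1P,
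$$
where $1<\ell<2/\al<\ell_1$. Now estimate \eqref{wU} in $L^\infty$ by \eqref{U}. The three estimates above remain valid with $U$ in place of $\ct$ and $\infty$ in place of $P$. The additional source $\ku_w\cdot\nabla\Th$ is handled like the third one. Thus $\|w(t)\|_\infty=o(t^{-2/\al})$. \qed

\section{Construction of two steady states}\label{s:6}
To prove Theorem \ref{t:3}, we look for a radial $\Th$ at which the linearization of \eqref{steady} has a kernel. When the amplitude of an unstable vortex is lowered, an eigenvalue reaches the imaginary axis, but in general not at the origin. We move it to the origin by adding a very wide vortex, which acts on the first one almost as a rigid rotation.

\subsection{Linearization at a vortex}
We use polar coordinates, and we say that a complex function has \emph{mode $n$} if it has the form $W(|x|)e^{in\varphi}$. Let $L^2_n$, $H$ and $H'$ be the mode $n$ subspaces of $L^2$, $\dot H^{\al/2}$ and $\dot H^{-\al/2}$. For a radial $\Th$, write $\ku_\Th=\Omega x^\perp$ and $\nabla\Th=gx$, with radial $\Omega,g$. On mode $n$,
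\begin{equation}\label{B}
B_\Th w:=\ku_\Th\cdot\nabla w+\ku_w\cdot\nabla\Th=in\Omega w+\ku_w\cdot\nabla\Th=in(\Omega w-g\La^{-1}w).
\end{equation}
Multiplication by a function in $L^{2/\al}$ is compact from $\dot H^{\al/2}$ to $\dot H^{-\al/2}$, by the Sobolev and Rellich theorems. Also, $|\Omega|\le|\nabla\ku_\Th|$. So for admissible radial $\Th$,
\begin{equation}\label{Bb}
B_\Th:H\to H'\text{ is compact},\qquad \|B_\Th\|\le C\|\nabla\Th\|_{2/\al}.
\end{equation}

The following is the linear instability theorem of \cite[Sections 3--5]{CFMS} in the SQG case. The sign convention for the velocity is immaterial, as one may replace $\bar\Th$ by $-\bar\Th$.

\begin{prop}(Castro, Faraco, Mengual, Solera)\label{p:cfms}
There are $n\ge2$, a real radial $\bar\Th\in C_0^\infty$, a function $0\ne W\in L^2_n$ and a number $\la_0$ with $\Re\la_0>0$, such that $\la_0W+B_{\bar\Th}W=0$.
\end{prop}

We fix this $n$. We also need a familiar operator version of Hurwitz's theorem.

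\begin{lem}\label{l:hur}
Let $\ck_j,\ck$ be analytic families of compact operators on a connected open set $\mathcal O\subset\mathbf C$, with $\ck_j\to\ck$ locally uniformly in norm. Suppose that $I+\ck$ is invertible at some point of $\mathcal O$, but not at $\la_*\in\mathcal O$. Then for all large $j$, $I+\ck_j$ has a nontrivial kernel at some point of $\mathcal O$.
\end{lem}
\begin{proof}
By the analytic Fredholm theorem, $I+\ck$ is invertible on a small circle around $\la_*$. So $(I+\ck_j)^{-1}$ is uniformly bounded there for large $j$. If $I+\ck_j$ were invertible in the whole disc for infinitely many $j$, the maximum principle would bound these inverses at $\la_*$. Then $I+\ck(\la_*)$ would be invertible.
\end{proof}

\subsection{A vortex with a sectorial linearization}
Let $\rho=\sqrt{1+|x|^2}$ and $\Th_*=-1/\rho$. This function is admissible, because $\al<2$. The corresponding coefficients are
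$$
g_*=\rho^{-3},\qquad \Omega_*=\frac1{\rho(1+\rho)}.
$$
To verify the second formula, note that $\Psi=\log\big(1+x_3+\sqrt{|x|^2+(1+x_3)^2}\big)$ is harmonic in $x_3>-1$ and $-\partial_3\Psi=\Th_*$ on $x_3=0$. Hence $R\Th_*=\nabla_x\Psi|_{x_3=0}=\Omega_*x$.

\begin{lem}\label{l:sector}
For $w\in H$, the number $\langle(in)^{-1}B_{\Th_*}w,w\rangle$ lies in the closed sector $|\arg\zeta|\le\pi/3$.
\end{lem}
\begin{proof}
For Schwartz $h$ of mode $n\geq2$, we claim that
\begin{equation}\label{hardy}
\|\La^{-1}h\|_2\le\frac12\||x|h\|_2,\qquad \||x|\La^{-1}h\|_2\le\frac23\||x|^2h\|_2.
\end{equation}
The first bound follows from $|\nabla\hat h|\ge n|\hat h|/|\xi|$. For the second, write $\hat h=|\xi|k(\log|\xi|)e^{in\varphi}$. Then
$$
\|\nabla(\hat h/|\xi|)\|_2^2=2\pi\int_{\mathbf R}(|k'|^2+n^2|k|^2),\qquad \|\Delta\hat h\|_2^2=2\pi\int_{\mathbf R}|k''+2k'+(1-n^2)k|^2.
$$
The bound follows from Plancherel's theorem on the line, since $n^2+\tau^2\le\frac49(n^2+\tau^2-1)^2$ for real $\tau$.

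Put $y=|x|^2$. From $\rho\le1+\rho^2/4$, we get $\Omega_*^{-1}\le\frac{9+5y}4$. By density we may assume that $w$ is Schwartz. Then \eqref{hardy} gives
$$
\int\Omega_*^{-1}|\La^{-1}(g_*w)|^2\le\int\Big(\frac9{16}y+\frac59y^2\Big)\frac{|w|^2}{(1+y)^3}\le\frac{25}{36}\int\Omega_*|w|^2.
$$
In the last step we used
$$
\Big(\frac9{16}y+\frac59y^2\Big)\frac{9+5y}4=\frac{81}{64}y+\frac{125}{64}y^2+\frac{25}{36}y^3\le\frac{25}{36}(1+y)^3.
$$
By the Cauchy--Schwarz inequality, $|\langle g_*\La^{-1}w,w\rangle|=|\langle w,\La^{-1}(g_*w)\rangle|\le\frac56\int\Omega_*|w|^2$. The lemma follows from \eqref{B}, because $\frac56<\sin\frac\pi3$.
\end{proof}

\subsection{Proof of Theorem \ref{t:3}}
\emph{Step 1: adding the dissipation.} As in \cite{ABC,MS}, the dissipation is a perturbation at large amplitude. On $L^2_n$, write $B_{\bar\Th}=in\bar\Omega+\mathcal C$, where $\mathcal Cw=-in\bar g\La^{-1}w$. The operator $\mathcal C$ is compact, because $\bar g\in C_0^\infty$ and
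$$
n\||x|^{-1}\La^{-1}w\|_2\le\|\nabla\La^{-1}w\|_2=\|w\|_2.
$$
For $\delta\ge0$ and $\Re\la>0$, the operator $\mathcal R_\delta(\la)=(\delta\La^\al+in\bar\Omega+\la)^{-1}$ has norm at most $1/\Re\la$. It converges strongly to $\mathcal R_0(\la)$ as $\delta\to0$, as one checks on the dense set $(in\bar\Omega+\la)(H^\al\cap L^2_n)$. Hence $\mathcal R_\delta(\la)\mathcal C\to\mathcal R_0(\la)\mathcal C$ in norm, locally uniformly in $\la$.

The operator $I+\mathcal R_0(\la)\mathcal C$ is invertible for large $\Re\la$, but not at $\la_0$. Apply Lemma \ref{l:hur} and divide the resulting equation by $\delta$. We obtain $s_1=1/\delta$ and $\la_1$ with $\Re\la_1>0$, such that $\La^\al+\la_1+s_1B_{\bar\Th}$ has a nontrivial kernel in $H^\al\cap L^2_n\subset H$.

For $\Re\la\ge0$, define the compact operators
$$
\ck(\la)=(\La^\al+\la)^{-1}B_{\bar\Th}:H\to H.
$$
The multipliers $(\La^\al+\la)^{-1}:H'\to H$ are contractions. They are strongly continuous in $\la$, analytic for $\Re\la>0$, and tend strongly to zero as $|\la|\to\infty$. By \eqref{Bb}, $\ck$ is norm continuous and $\|\ck(\la)\|\to0$ at infinity. Fix a half-disc
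$$
\mathbb D=\{\Re\la\ge0,\ |\la|\le R_0\},\qquad R_0>|\la_1|,
$$
with $s_1\|\ck(\la)\|\le\frac12$ on the arc $|\la|=R_0$. Note that $I+s_1\ck(\la_1)$ is not invertible.

\smallskip
\emph{Step 2: replacing the spectral parameter by a vortex.} Let $\Th_L=2L\Th_*(x/L)$ and $N_L=(in)^{-1}B_{\Th_L}$. By scaling, Lemma \ref{l:sector} holds for $N_L$. So for $\Re\la\geq0$, the number $\la\langle N_Lw,w\rangle$ lies in the sector $|\arg\zeta|\le5\pi/6$, and
$$
|\langle(\La^\al+\la N_L)w,w\rangle|\ge\frac12\|w\|_H^2.
$$
By the Lax--Milgram theorem, $\La^\al+\la N_L:H\to H'$ has an inverse of norm at most $2$.

These inverses converge strongly to $(\La^\al+\la)^{-1}$ as $L\to\infty$, uniformly on $\mathbb D$. It suffices to check this on $F\in H'$ with $\hat F\in C_0^\infty(\rtwo\setminus\{0\})$. Then $w_\la=(\La^\al+\la)^{-1}F$ and $\ku_{w_\la}$ are bounded in the Schwartz class for $\la\in\mathbb D$. As $\Omega_L=2\Omega_*(x/L)$, we have $|1-\Omega_L|+|\nabla\Th_L|\le C|x|/L$. Therefore $\|(I-N_L)w_\la\|_{H'}\le C/L$, and
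$$
(\La^\al+\la N_L)^{-1}F-w_\la=\la(\La^\al+\la N_L)^{-1}(I-N_L)w_\la\to0.
$$

Choose real radial $\tilde\Th_L,\bar\Th_L\in C_0^\infty$ with zero mean, such that
$$
\|\nabla(\tilde\Th_L-\Th_L)\|_{2/\al}+\|\nabla(\bar\Th_L-\bar\Th)\|_{2/\al}\le1/L.
$$
For this, use \eqref{split} with radial cutoffs. Then correct the mean by a multiple of a radial bump $\ell^{-2}\chi(x/\ell)$, whose gradient has $L^{2/\al}$ norm $C\ell^{\al-3}\to0$. By \eqref{Bb} and the above, the compact operators
$$
\ck_L(\la)=\Big(\La^\al+\frac\la{in}B_{\tilde\Th_L}\Big)^{-1}B_{\bar\Th_L}
$$
are analytic near $\mathbb D$ for large $L$, and $\ck_L\to\ck$ in norm, uniformly on $\mathbb D$. By Lemma \ref{l:hur}, we can fix $L$ such that $I+s_1\ck_L$ has a kernel somewhere in $\mathbb D$, while $s_1\|\ck_L\|<1$ on the arc.

\smallskip
\emph{Step 3: a neutral mode.} Consider the set of $s\in[0,s_1]$ for which $I+s\ck_L$ has a nontrivial kernel somewhere in $\mathbb D$. It is compact, it contains $s_1$, and it does not contain $0$. Let $s_0>0$ be its minimum, and let $\la_*\in\mathbb D$ be a corresponding point.

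This point is not on the arc. It is not in the interior either, for Lemma \ref{l:hur} with $s\uparrow s_0$ would then contradict minimality. So $\la_*=i\omega$ with $\omega$ real. Consequently
$$
\Th=s_0\bar\Th_L+\frac\omega n\tilde\Th_L\in C_0^\infty
$$
is real, radial and of zero mean, and there is $0\ne w\in H$ with
\begin{equation}\label{ker}
\La^\al w+B_\Th w=0.
\end{equation}

\smallskip
\emph{Step 4: decay and regularity.} The moments of $\Th$ of orders zero and one vanish, so $\Omega=O((1+|x|)^{-5})$. As $w,\ku_w\in L^{2^*}$, the function $F=B_\Th w$ satisfies $(1+|x|^2)F\in L^1$. Its moments of orders zero and one vanish too, because $n\ge2$.

By \eqref{ker}, $w=-c|x|^{\al-2}*F$. Split this kernel smoothly as $k_0+k_1$, with $k_0$ compactly supported and $k_1=0$ near the origin. Then $k_0\in L^1$, and $\nabla^2k_1\in L^1$ since $\al<2$. Taylor's formula gives
$$
\|w\|_1\le C\|k_0\|_1\|F\|_1+C\|\nabla^2k_1\|_1\||x|^2F\|_1<\infty.
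$$
Thus $w\in L^1\cap L^{2^*}\subset L^2$. The operator $w\mapsto in\Omega w+\ku_w\cdot\nabla\Th$ is bounded on every $H^s$, $s\ge0$. So \eqref{ker} implies $w\in H^\infty$.

\smallskip
\emph{Step 5: conclusion.} We finish with Golovkin's trick, see \cite{CFMS,MS}. The function $\phi=\Re w$ is nonzero, and $\La^\al\phi+\ku_\Th\cdot\nabla\phi+\ku_\phi\cdot\nabla\Th=0$. Since $\ku_\Th\cdot\nabla\Th=0$, both $\Th+\phi$ and $\Th-\phi$ solve \eqref{steady} with
$$
f=\La^\al\Th+\dv(\phi\,\ku_\phi).
$$
This force belongs to $L^1\cap H^\infty$ and has zero mean. \qed

\appendix
\section{Proof of Proposition \ref{p:kappa}}
In the three cases, the bound $\|\Th\|_X\le C\|\nabla\Th\|_{2/\al}$ is the Sobolev, Poincar\'e and Morrey inequality respectively. The Riesz transforms are bounded on $X$, so $\|\ku_\Th\|_X\le C\|\Th\|_X$.

If $\al>1$, the claim follows from H\"older's inequality in Lorentz spaces and the embedding $\dot H^{(\al-1)/2}\subset L^{\frac4{3-\al},2}$.

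For $\al\le1$, let $u_i$ be the components of $\ku_\Th$. As $R_i$ is antisymmetric,
$$
\int z\,\ku_\Th\cdot Rz=\frac12\sum_{i=1}^2\langle[u_i,R_i]z,z\rangle.
$$
If $\al=1$, apply the theorem of Coifman, Rochberg and Weiss \cite{CRW}: $\|[u,R_i]\|_{L^2\to L^2}\le C\|u\|_{BMO}$.

If $\al<1$, put $s=\frac{1-\al}2$ and let $z_j$ be the Littlewood--Paley pieces of $z$. We claim that
$$
|\langle[u,R_i]z_j,z_k\rangle|\le C\|u\|_{\dot C^{2s}}2^{-2s\max(j,k)}\|z_j\|_2\|z_k\|_2.
$$
For $|j-k|>3$, only the frequencies of $u$ comparable to $2^{\max(j,k)}$ contribute, and the claim is immediate. For $|j-k|\le3$, we may replace $R_i$ by convolution with $2^{2j}\psi(2^jx)$, for a fixed Schwartz function $\psi$. The kernel of the commutator is then bounded by $\|u\|_{\dot C^{2s}}|x-y|^{2s}2^{2j}|\psi(2^j(x-y))|$, and Young's inequality proves the claim.

Since $2^{-2s\max(j,k)}=2^{-s|j-k|}2^{-sj}2^{-sk}$, summation in $j,k$ gives the bound $C\|u\|_{\dot C^{2s}}\|z\|^2_{\dot H^{-s}}$. \qed

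\end{document}
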